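# A short proof that the K-th nearest neighbor walk on a Poisson process gets trapped

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basdevant, Coupier, Gouéré and Théret proved that the number of points visited by the K-th nearest neighbor random walk on a Poisson process has an exponential tail when K is bounded. We give a short elementary proof that treats all dimensions at once. It uses no renormalization, stochastic domination, lattice animals or stopping sets. It applies to every bounded sequence of labels, with constants depending only on the dimension and the bound. The exponential tail of the length of the trajectory follows in a few more lines.

## 1. Introduction

Let $\omega$ be a Poisson process of intensity 1 on $\mathbb R^d$, $d\ge1$, and let $\chi=\omega\cup\{0\}$ be its Palm version. Given positive integers $K_1,K_2,\dots$, called *labels*, set $X_0=0$ and let $X_{n+1}$ be the $K_{n+1}$-th nearest point to $X_n$ in $\chi\setminus\{X_n\}$. Ties have probability zero, and we break them lexicographically. Write $\mathbb V=\{X_n:n\ge0\}$ for the range of the walk.

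### Previous results

For labels identically equal to 1, the finiteness of $\mathbb V$ follows from Häggström and Meester [3]. Le Stum [4] proved it for any constant label; see also [2]. The best known result is the following.

**Theorem 1** (Basdevant, Coupier, Gouéré and Théret [1, Theorem 1]). *Let the labels be i.i.d. with law $\mu$, independent of $\chi$. If $\mu$ has bounded support, there are $C,c>0$ such that $\mathbb P(|\mathbb V|\ge k)\le Ce^{-ck}$ for all $k\ge1$. Moreover, $\mathbb V$ is almost surely finite if and only if $\mu$ has bounded support.*

The constants in [1] depend on $d$, on $M=\max\operatorname{supp}\mu$ and on $\mu(\{M\})$.

To my knowledge, the proof in [1] is the only previous one. It shows that the walk may fall into a trap whenever it is at a "pioneer point", from which it can reach an unexplored ball of fixed radius. To produce enough pioneer points, it constructs a finitely dependent field of good blocks, applies the Liggett–Schonmann–Stacey domination theorem, and takes two union bounds over lattice animals. Dimension one is handled separately.

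### What is new

The main contribution is a simpler proof. It gives the following stronger statement.

**Theorem 2.** *For all $d,M\ge1$ there are $C,c>0$, depending only on $d$ and $M$, such that for every deterministic sequence of labels in $\{1,\dots,M\}$,*
$$\mathbb P(|\mathbb V|\ge k)\le Ce^{-ck}\qquad\text{for all }k\ge1.$$

*Theorem 2 implies Theorem 1.* If $\mu$ has bounded support, condition on the labels. The resulting constants do not depend on $\mu(\{M\})$.

For the converse, note that given $\chi$, the pair $(X_n,X_{n+1})$ determines $K_{n+1}$. So if $\mathbb V$ is finite, the labels take finitely many values. This has probability zero when $\mu$ has unbounded support. ∎

To prove Theorem 2, we reveal $\omega$ one small cube at a time, as the walk needs it. A newly opened cube may contain a trap. Such a trap can fail to catch the walk only if some point outside the traps lies at nearly the same distance from the walker. A deterministic comparison of surface and volume shows that this obstruction affects at most half of the opened cubes, provided that they contain few points.

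Traps made of $M+1$ close points, and the plan of giving the walk many chances to meet one, come from [1]. Adding points to force a loop appears earlier in [2, 4]. Revealing independent variables one at a time is standard in percolation. The packing bound (3) below is a standard elementary relative of Stone's lemma, which [1] uses to study the length of the trajectory. No result from these papers is used here.

## 2. Proof of Theorem 2

Fix the labels. Dilating $\chi$ does not change $|\mathbb V|$, so we may give $\omega$ any intensity $\lambda>0$. We will choose $\lambda$ small, depending only on $d$ and $M$.

Throughout, $B(x,r)$ is the **open** Euclidean ball and $\beta$ is the volume of $B(0,1)$. A *cube* is a set $z+[0,1)^d$ with $z\in\mathbb Z^d$.

A cube is a *trap* if it contains exactly $M+1$ points of $\omega$, all within distance $1/8$ of its center. Each cube is a trap with the same probability $p=p(d,M,\lambda)\in(0,1)$. The $M+1$ points of a trap are within distance $1/4$ of each other, and at distance at least $3/8$ from the rest of $\chi$. A walk that reaches one of them therefore stays among them forever.

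Let $F$ be the set obtained from $\chi$ by deleting the $M+1$ points of every trap. In particular, $0\in F$.

### 2.1. The exploration

We run the walk while *opening* cubes, that is, revealing the points of $\omega$ in them. Initially no cube is open. When the walk is at $X_n$, let $Q$ be the unopened cube nearest to $X_n$, with ties broken by a fixed order, and let $s=\operatorname{dist}(X_n,Q)$. The ball $B(X_n,s)$ is covered by opened cubes, so we know the points of $\chi$ in it.

- If this ball contains at least $K_{n+1}$ points of $\chi\setminus\{X_n\}$, then $X_{n+1}$ is one of them and is known. Move to it.
- Otherwise, open $Q$ and stay at $X_n$.

Repeat this rule forever. Since $\chi$ is almost surely infinite, each move takes finitely many openings, so the procedure generates the whole walk.

Let $N\le\infty$ be the total number of openings. For each integer $1\le t\le N$, let $Q_t$ be the $t$-th cube opened, let $Y_t$ be the position of the walk at that moment, and let $s_t=\operatorname{dist}(Y_t,Q_t)$. By construction,
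$$B(Y_t,s_t)\subset Q_1\cup\dots\cup Q_{t-1}
\qquad\text{and}\qquad
|\chi\cap B(Y_t,s_t)|\le M. \tag{1}$$
The number of points known after at most $T$ openings, including the origin, is
$$S_T=1+\sum_{t\le T\wedge N}|\omega\cap Q_t|.$$
The walk only ever moves to known points.

The cube $Q_t$ is contained in the shell
$$A_t=\{z:\ s_t\le\|z-Y_t\|\le s_t+\sqrt d\,\}.$$
Call the $t$-th opening *clean* if $A_t\cap F=\emptyset$. Call it *fatal* if it is clean and $Q_t$ is a trap. Then:

$$\text{after a fatal opening, the next move of the walk is to a point of a trap.}\tag{2}$$

Indeed, suppose that the opening occurs at $Y_t=X_n$. Since $Q_t$ had to be opened, $\|X_{n+1}-X_n\|\ge s_t$. Since $Q_t$ contains $M+1$ points, $\|X_{n+1}-X_n\|\le s_t+\sqrt d$. So $X_{n+1}\in A_t$, and hence $X_{n+1}\notin F$.

### 2.2. Half of the openings are clean

We first record a packing bound. Consider finitely many balls $B(y,R_y)$ with distinct centers $y\in\chi$. Suppose that each contains at most $M$ points of $\chi$, and that all lie in a union of at most $T$ cubes. Then
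$$\sum_y R_y^d\le aT,\qquad\text{where } a=2^dM/\beta. \tag{3}$$
Indeed, if several of the halved balls $B(y,R_y/2)$ share a point, then all their centers lie in $B(y',R_{y'})$, where $y'$ has the largest radius among them. So no point is covered by more than $M$ halved balls, and comparing volumes gives (3).

The next lemma is deterministic, and its constant does not involve $\lambda$.

**Lemma 3.** *There is $\eta=\eta(d,M)\in(0,1]$ such that, for every integer $T\ge1$, if $N\ge T$ and $S_T\le\eta T$, then at least $T/2$ of the first $T$ openings are clean.*

*Proof.* The set $\mathcal Y=\{Y_1,\dots,Y_T\}$ has at most $S_T\le\eta T$ elements. For $y\in\mathcal Y$, put
$$R_y=\max\{s_t:\ t\le T,\ Y_t=y\}.$$
By (1), the packing bound applies to the balls $B(y,R_y)$.

Define the *critical radii* of $y$ to be $R_y$ together with the distances from $y$ to the points of $\chi\cap B(y,R_y)$. There are at most $M+1$ of them, and none exceeds $R_y$.

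Suppose that an opening $t\le T$ with $Y_t=y$ is not clean. Then $[s_t,s_t+\sqrt d]$ contains a critical radius $\rho$ of $y$. To see this, note that if the interval does not contain $R_y$, then $A_t\subset B(y,R_y)$, and any point of $A_t\cap F$ supplies $\rho$. It follows that
$$Q_t\subset\{z:\ \rho-\sqrt d\le\|z-y\|\le\rho+\sqrt d\,\}.$$
This set has volume at most $2d^{3/2}\beta\,(R_y+\sqrt d)^{d-1}$.

The cubes $Q_t$ are disjoint and have volume 1. So the number $D$ of openings $t\le T$ that are not clean satisfies
$$D\le b\sum_{y\in\mathcal Y}\max(1,R_y)^{d-1}$$
for some $b=b(d,M)$. For every $L\ge1$ we have $\max(1,R)^{d-1}\le L^{d-1}+R^d/L$, as one sees by separating the cases $R\le L$ and $R>L$. With (3), this gives
$$D\le b\,\bigl(L^{d-1}\eta+a/L\bigr)\,T.$$
Choose $L\ge1$ with $ab/L\le1/4$, and then $\eta\in(0,1]$ with $bL^{d-1}\eta\le1/4$. ∎

From now on, $\lambda=\eta/2$.

### 2.3. Two exponential bounds

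Let $J_T$ be the number of clean openings among the first $T\wedge N$. Let $E_T$ be the event that none of the first $T\wedge N$ openings is fatal.

**Lemma 4.** *For every integer $T\ge1$,*
$$\mathbb P(S_T>2\lambda T)\le2(e/4)^{\lambda T}
\qquad\text{and}\qquad
\mathbb P\bigl(E_T\cap\{J_T\ge T/2\}\bigr)\le(1-p)^{T/2}.$$

*Proof.* Let $\mathcal H_t$ be the $\sigma$-field generated by the first $t\wedge N$ opened cubes and their contents. The exploration chooses each cube before looking inside it. Thus $\{N\ge t\}\in\mathcal H_{t-1}$, and on this event $Q_t$ and $A_t$ are $\mathcal H_{t-1}$-measurable. For the same reason, for each fixed cube $Q$:

> (∗) The event $\{N\ge t,\ Q_t=Q\}$, and on this event the history before the $t$-th opening, are determined by $\omega\setminus Q$.

*First bound.* Since $\omega\cap Q$ is independent of $\omega\setminus Q$, property (∗) shows that, given $\mathcal H_{t-1}$ and on $\{N\ge t\}$, the count $|\omega\cap Q_t|$ is Poisson with mean $\lambda$. Hence
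$$\mathbb E[2^{S_t}\mid\mathcal H_{t-1}]\le e^\lambda\,2^{S_{t-1}}.$$
So $\mathbb E[2^{S_T}]\le2e^{\lambda T}$, and Markov's inequality gives the first bound.

*Second bound.* We reveal all of $F$ in advance, setting $\mathcal G_t=\sigma(F)\vee\mathcal H_t$. The event that the $t$-th opening exists and is clean belongs to $\mathcal G_{t-1}$. On this event $F\cap Q_t=\emptyset$, and in particular $0\notin Q_t$.

Fix a cube $Q$ not containing $0$. The set $F\cap Q$ is a function of $\omega\cap Q$, and $F\setminus Q$ is a function of $\omega\setminus Q$. By (∗), every event of $\mathcal G_{t-1}$ on which the $t$-th opening is clean and $Q_t=Q$ therefore has the form
$$\{F\cap Q=\emptyset\}\cap H,\qquad\text{with } H \text{ determined by } \omega\setminus Q.$$
By independence, the conditional probability that $Q$ is a trap, given any such event of positive probability, is
$$\mathbb P(Q\text{ is a trap}\mid F\cap Q=\emptyset)=\frac{p}{p+e^{-\lambda}}\ge p.$$
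Here we used that $F\cap Q=\emptyset$ exactly when $Q$ is a trap or is empty.

So, given $\mathcal G_{t-1}$, a clean $t$-th opening is fatal with probability at least $p$. Therefore $(1-p)^{-J_t}\mathbf 1_{E_t}$ is a $(\mathcal G_t)$-supermartingale starting from 1. Markov's inequality gives the second bound. ∎

### 2.4. Conclusion

Fix $T\ge1$, and suppose that neither event in Lemma 4 occurs. Then $S_T\le\eta T\le T$. If $N\ge T$, Lemma 3 gives $J_T\ge T/2$, so $E_T$ fails. Hence at least one of the following holds.

**(a)** $N<T$. Then every visited point is counted by $S_T$.

**(b)** Some opening $t\le T$ is fatal. Then every point visited up to that opening is counted by $S_T$. By (2), all later positions lie among the $M+1$ points of one trap.

In both cases $|\mathbb V|\le T+M+1$. Therefore
$$\mathbb P(|\mathbb V|>T+M+1)\le2(e/4)^{\lambda T}+(1-p)^{T/2}. \tag{4}$$
Since $\lambda$ and $p$ depend only on $d$ and $M$, Theorem 2 follows. ∎

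## 3. The length of the trajectory

This section is not needed for Theorems 1 and 2. Let $\mathcal E=\{\{X_n,X_{n+1}\}:n\ge0\}$ be the set of edges used by the walk, and put
$$\mathbb L_\alpha=\sum_{\{x,y\}\in\mathcal E}\|x-y\|^\alpha.$$
Theorem 2 of [1] states that $\mathbb L_1$ has an exponential tail for bounded i.i.d. labels. For $d\ge2$ it is proved there by a further argument, using a union bound over embedded trees and the multivariate Mecke formula. Here it follows from what we have already shown.

**Theorem 5.** *There are $C,c>0$, depending only on $d$ and $M$, such that for every deterministic sequence of labels in $\{1,\dots,M\}$,*
$$\mathbb P(\mathbb L_1+\mathbb L_d\ge k)\le Ce^{-ck}\qquad\text{for all }k\ge1.$$
*By conditioning, the same holds for random labels in $\{1,\dots,M\}$ independent of $\chi$.*

*Proof.* Changing the intensity multiplies lengths by a constant, so we keep $\lambda=\eta/2$. Suppose that neither event in Lemma 4 occurs. In case (a), call every move *early*. Otherwise fix a fatal opening $t\le T$, and call a move early if it precedes that opening.

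For each point $x$ from which an early move starts, let $R_x$ be the length of the longest such move. The open ball $B(x,R_x)$ contains at most $M$ points of $\chi$. By the exploration rule, it is covered by the first $T\wedge N$ opened cubes. There are at most $M$ possible moves from $x$, so by (3) the early moves contribute at most $MaT$ to $\mathbb L_d$.

If there are other moves, the first has length at most $s_t+\sqrt d$, and $\beta s_t^d\le T$ by (1). The remaining moves stay in one trap, so they use at most $(M+1)^2$ edges, each of length less than 1.

Thus $\mathbb L_d\le C'T$ for some $C'=C'(d,M)$. Since $\ell\le1+\ell^d$ for all $\ell\ge0$, we also have
$$\mathbb L_1\le M|\mathbb V|+\mathbb L_d\le M(T+M+1)+C'T.$$
These bounds fail with probability at most the right side of (4), which proves the theorem. ∎
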